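\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\dz}[1]{\Vert #1\Vert_{\Z}}

\title{Exact solution and complete spectral classification\\ of electric quantum walks and skew-shift CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectral type of the one-dimensional shift-coin quantum walk in a homogeneous electric field $\Phi$ for every irrational $\Phi/\pi$ and every coin with transmission amplitude $0<|a|<1$. The spectrum is pure point if $\sum_{m\ge1}|a|^{2m}/(m\sin m\Phi)^2$ converges, and purely singular continuous if it diverges. Anderson localization holds exactly when the exponential approximation rate $\beta$ of $\Phi/\pi$ is smaller than the Lyapunov exponent $\gamma=\log(1/|a|)$. We find the eigenvalues and eigenfunctions in closed form, identify $\gamma-\beta$ as the optimal rate of dynamical localization, and compute the mean square displacement at all times up to constant factors. For $\beta>\gamma$ the upper transport exponent and the packing dimension of the spectral measures equal $1-\gamma/\beta$. The proofs rest on a unitary map, defined by following the walker along a light ray, which turns two steps of the walk into a scalar weighted rotation. The classification carries over to skew-shift CMV matrices and quasi-periodic unitary band matrices.
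\end{abstract}

\section{Introduction}

A quantum walk moves a particle with an internal degree of freedom over a lattice in discrete time steps. One of the simplest ways to disturb its ballistic motion is to apply, after each step, a phase that grows linearly with the position. This is the discrete form of a homogeneous electric field, and it has been realized with single atoms \cite{Genske}. Closely related unitary operators describe Zener tunnelling in small conducting rings \cite{BB,BHJ}.

The response of the walker depends on the arithmetic of the field. Rational fields give absolutely continuous spectrum and ballistic motion, with velocities that are now known exactly \cite{ewalks,ACSW,ACS}. Irrational fields that are close enough to rationals give singular continuous spectrum \cite{BHJ,ewalks}, and for the golden ratio the numerics in \cite{ewalks} indicate localization. Cedzich and Werner \cite{CW} proved that irrational fields never produce absolutely continuous spectrum and that almost every field produces Anderson localization. Their proof uses the method of Bourgain and Goldstein \cite{BG}, which discards a null set of fields that has no arithmetic description. It therefore does not decide any prescribed field. Yang announced localization for all Diophantine fields in \cite{Yang1}; we are not aware of a published proof. In \cite{Yang2} Yang showed that for irrational fields the spectrum is the whole unit circle.

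In this paper we settle the question for all fields. We show that the electric walk is exactly solvable, and that its spectral type is decided by the convergence of one explicit series $\Sigma$. Table \ref{tab} summarizes the outcome. The first column contains all Diophantine fields and many Liouville fields, and its complement has Hausdorff dimension zero.

\begin{table}[h]
\centering\small
\begin{tabular}{c||c|c|c|c}
 & $\beta<\gamma$ & $\beta=\gamma$, $\Sigma<\infty$ & $\beta=\gamma$, $\Sigma=\infty$ & $\beta>\gamma$\\ \hline
spectrum & pure point & pure point & sing.\ cont. & sing.\ cont.\\
decay rate of eigenfunctions & $\gamma-\beta$ & $0$ & -- & --\\
upper transport exponent & $0$ & $0$ & $0$ & $1-\gamma/\beta$\\
packing dimension & $0$ & $0$ & $0$ & $1-\gamma/\beta$
\end{tabular}
\caption{The electric walk with irrational field. The Lyapunov exponent $\gamma$, the approximation rate $\beta$ and the series $\Sigma$ are defined in Section \ref{sec:system}. All four cases occur for every coin with $0<|a|<1$.}
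\label{tab}
\end{table}

A competition between the Lyapunov exponent and the approximation rate of the frequency is familiar from other quasi-periodic systems. Sharp thresholds are known for the almost Mathieu operator \cite{AYZ,JL2}, for its unitary analogue \cite{Yang3} and for the Maryland model \cite{JL1}. On the threshold itself, the almost Mathieu operator can have either spectral type \cite{AJZ}. Beyond it, the packing dimension of its spectral measures is bounded above by $2(1-\gamma/\beta)$ \cite{JLT}. For the electric walk we obtain a criterion that is necessary and sufficient also on the threshold, and the exact value of the dimension.

Our main new step is a reduction of the walk to a scalar problem. Instead of recording the state at a fixed time, we record the amplitudes with which the walker crosses a light ray in space-time. This loses no information, and in the new description two steps of the walk act as a rotation of the circle multiplied by an explicit phase. Such operators are known as linear kicked rotors. Diagonalizing them through a cohomological equation is the idea behind the solution of the Maryland model \cite{GFP,FP,Simon}, and we borrow it from there. To treat the threshold we use that the resonant Fourier modes are essentially lacunary. This is in the spirit of Herman's work on measurable solutions of the additive equation \cite{Herman}.

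The square of an electric walk splits into two CMV matrices with skew-shift Verblunsky coefficients. Half-line matrices of this kind were studied by Kr\"uger \cite{Krueger}, and localization of the two-sided ones for almost all frequencies was obtained in \cite{CW}. Our results classify the two-sided matrices for every irrational frequency and all phases. They do the same for the quasi-periodic unitary band matrices considered in \cite{BHJ,CW}.

Section \ref{sec:system} introduces the model, states the results and derives the consequences for related models. Section \ref{sec:reduction} contains the reduction. The spectral classification is proved in Sections \ref{sec:ac} and \ref{sec:transition}, and the results on propagation and dimensions in Section \ref{sec:dyn}.

\section{System}\label{sec:system}

\subsection{The physical model}

Let $\HH=\ell_2(\Z)\otimes\C^2$, with basis $\delta_x\otimes e_\pm$ and components $\psi_\pm(x)$. Let $Q$ be the position operator and $S(\delta_x\otimes e_\pm)=\delta_{x\pm1}\otimes e_\pm$. The electric walk with field $\Phi$ and offset $\theta$ is
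\begin{equation}\label{eq:W}
W=e^{i(\Phi Q+\theta)}(1\otimes C_0)S,\qquad
C_0=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad |a|^2+|b|^2=1 .
\end{equation}
This covers all constant coins in $U(2)$, because a global phase can be moved into $\theta$. We assume $0<|a|<1$ throughout. The excluded cases are elementary: for $a=0$ the walk is a direct sum of $2\times2$ blocks, and for $|a|=1$ it is a sum of two shifts. We put
\[
\gamma=\log(1/|a|).
\]
For irrational fields this is the Lyapunov exponent \cite{CW}, although we do not use that fact.

We write $\HH_e$ and $\HH_o$ for the states supported on even and odd sites. The walk exchanges these two subspaces.

\subsection{Arithmetic of the field}

The relevant frequency is $\omega=\Phi/\pi$. Except in Section \ref{sec:reduction}, it is assumed to be irrational. Let $p_l/q_l$ be its continued fraction approximants and let $\dz{\cdot}$ be the distance to $\Z$. We use the following standard facts \cite{Khinchin}. The numbers $q_l\omega-p_l$ alternate in sign and decrease in modulus, $q_{l+2}\ge2q_l$, and for $l\ge1$
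\begin{equation}\label{eq:cf}
\frac1{2q_{l+1}}<|q_l\omega-p_l|=\dz{q_l\omega}<\frac1{q_{l+1}},\qquad
\dz{m\omega}\ge\dz{q_l\omega}\quad(1\le m<q_{l+1}).
\end{equation}
By Legendre's theorem, every reduced fraction $p/q$ with $|\omega-p/q|<1/(2q^2)$ is an approximant. Note also that
\begin{equation}\label{eq:sin}
2\dz{m\omega}\le|\sin m\Phi|\le\pi\dz{m\omega}.
\end{equation}
We define
\begin{equation}\label{eq:Sigma}
\beta=\limsup_{l\to\infty}\frac{\log q_{l+1}}{q_l}=\limsup_{m\to\infty}\frac1m\log\frac1{|\sin m\Phi|},
\qquad
\Sigma=\sum_{m\ge1}\frac{|a|^{2m}}{m^2\sin^2m\Phi}.
\end{equation}
The two expressions for $\beta$ agree by \eqref{eq:cf}. The series converges if $\beta<\gamma$ and diverges if $\beta>\gamma$. In \cite{CW} the letter $\beta$ refers to $\Phi/(2\pi)$. Our $\beta$ lies between that quantity and twice that quantity, so the distinction matters for the location of the threshold.

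\subsection{The main results}

If $\Sigma<\infty$, the following series converges in $L^2$ and defines a real function:
\begin{equation}\label{eq:F}
H(k)=\sum_{m\ge1}\frac{|a|^m\cos mk}{m\sin m\Phi}.\qquad\text{We then set}\quad
F(x)=\int_0^{2\pi}e^{iH(k)-ikx}\,\frac{dk}{2\pi},\quad x\in\Z .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<|a|<1$, let $\Phi/\pi$ be irrational, and let $\theta$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\Sigma=\infty$, the spectrum of $W$ is purely singular continuous.
\item[(ii)] If $\Sigma<\infty$, the spectrum of $W$ is pure point. The eigenvalues are simple and equal to
\[
z_{j,\pm}=\pm i\,e^{i(\theta+(j-1/2)\Phi)},\qquad j\in\Z .
\]
The normalized eigenfunction $\psi$ for $z_{j,\pm}$ satisfies
$|\psi_-(x)|=|\psi_+(x-1)|=|F(x-j)|/\sqrt2$, and
\begin{equation}\label{eq:rate}
\limsup_{|x|\to\infty}\frac{\log|F(x)|}{|x|}=-(\gamma-\beta).
\end{equation}
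\end{enumerate}
In particular, $W$ has pure point spectrum with exponentially decaying eigenfunctions if and only if $\beta<\gamma$.
\end{theorem}

The eigenvalues do not depend on $C_0\in SU(2)$. The phases of the eigenfunctions are explicit too, see Section \ref{sec:eigen}.

To describe the propagation, let $d=0$ if $\beta\le\gamma$ and $d=1-\gamma/\beta$ if $\gamma<\beta\le\infty$, and put
\[
D_m(n)=\frac{\sin mn\Phi}{\sin m\Phi}.
\]
We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{theorem}\label{thm:dyn}
Under the assumptions of Theorem \ref{thm:main} the following hold.
\begin{enumerate}
\item[(i)] For every finitely supported $\psi\ne0$ and all $t\ge0$,
\begin{equation}\label{eq:msd}
1+\Vert QW^t\psi\Vert^2\asymp1+\sum_{m\ge1}|a|^{2m}D_m(\lfloor t/2\rfloor)^2,
\end{equation}
with constants independent of $t$. In particular, $\Vert QW^t\psi\Vert$ is bounded in $t$ if and only if $\sum_m|a|^{2m}/\sin^2m\Phi<\infty$, and
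\[
\liminf_{t\to\infty}\Vert QW^t\psi\Vert<\infty,\qquad
\limsup_{t\to\infty}\frac{\log(1+\Vert QW^t\psi\Vert)}{\log t}=d .
\]
\item[(ii)] If $0<\rho<\gamma-\beta$, there is a constant $K$ such that for all $x,y\in\Z$ and $\sigma,\tau\in\{+,-\}$
\begin{equation}\label{eq:udl}
\sup_{t\in\Z}|\langle\delta_x\otimes e_\sigma,W^t\,\delta_y\otimes e_\tau\rangle|\le Ke^{-\rho|x-y|}.
\end{equation}
No such bound holds for $\rho>\max\{0,\gamma-\beta\}$.
\end{enumerate}
\end{theorem}

Let $B(z,r)$ be the closed arc of the unit circle with centre $z$ and length $2r$.

\begin{theorem}\label{thm:dim}
Under the assumptions of Theorem \ref{thm:main}, let $\mu_\psi$ be the spectral measure of $W$ for any nonzero $\psi\in\HH$. Then for $\mu_\psi$-almost every $z$
\begin{equation}\label{eq:dim}
\liminf_{r\to0}\frac{\log\mu_\psi(B(z,r))}{\log r}=0,\qquad
\limsup_{r\to0}\frac{\log\mu_\psi(B(z,r))}{\log r}=d .
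\end{equation}
That is, $\mu_\psi$ has exact Hausdorff dimension $0$ and exact packing dimension $d$.
\end{theorem}

\begin{remark}\label{rem:critical}~
\begin{enumerate}
\item Diophantine fields have $\beta=0$. They are therefore dynamically localized for every coin with $|a|<1$. This includes the golden ratio and confirms the numerical prediction of \cite{ewalks}.
\item We show in Section \ref{sec:resonant} that
\begin{equation}\label{eq:equiv}
\Sigma<\infty\iff\sum_l\Big(\frac{q_{l+1}}{q_l}|a|^{q_l}\Big)^2<\infty,\qquad
\sum_m\frac{|a|^{2m}}{\sin^2m\Phi}<\infty\iff\sum_l\big(q_{l+1}|a|^{q_l}\big)^2<\infty .
\end{equation}
For any real $s$, the partial quotients can be chosen recursively so that $q_{l+1}\asymp q_l^{s}|a|^{-q_l}$. Then $\beta=\gamma$. The spectrum is singular continuous for $s\ge1$. It is pure point with unbounded mean square displacement for $0\le s<1$, and pure point with bounded mean square displacement for $s<0$.
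\end{enumerate}
\end{remark}

The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item Up to a constant phase, $W^2$ is unitarily equivalent to two copies of a weighted rotation $R$ of the circle.
\item The powers $R^{q_l}$ tend to the identity, which rules out absolutely continuous spectrum.
\item If $R$ has an eigenvalue, the accumulated phases of $R^n$ are bounded in $L^2$. This forces $\Sigma<\infty$.
\item If $\Sigma<\infty$, multiplication by a translate of $e^{iH}$ diagonalizes $R$.
\end{enumerate}

\subsection{Implications for related models}

Given unitary $2\times2$ matrices $B_x$ acting on $\ell_2(\{x,x+1\})$, consider the unitary band matrix
\begin{equation}\label{eq:band}
\mathcal E=\Big(\bigoplus_{x\text{ even}}B_x\Big)\Big(\bigoplus_{x\text{ odd}}B_x\Big)
\end{equation}
on $\ell_2(\Z)$. It is the two-sided CMV matrix with Verblunsky coefficients $\alpha_x$ if
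$B_x=\left(\begin{smallmatrix}\alpha_x^*&\rho_x\\ \rho_x&-\alpha_x\end{smallmatrix}\right)$ with $\rho_x=(1-|\alpha_x|^2)^{1/2}$.

\begin{corollary}\label{cor:cmv}
Let $\Phi/\pi$ be irrational, let $\theta$ be arbitrary, and let $\mathcal E$ be one of the following:
\begin{enumerate}
\item[(a)] the band matrix with $B_x=e^{i(\Phi x+\theta)}\left(\begin{smallmatrix}-b^*&a^*\\a&b\end{smallmatrix}\right)$, where $|a|^2+|b|^2=1$ and $0<|a|<1$;
\item[(b)] the CMV matrix with $\alpha_x=\lambda e^{-i(\Phi x^2+2\theta x)}$, where $\lambda\in\C$ and $0<|\lambda|<1$. In this case put $a=(1-|\lambda|^2)^{1/2}$.
\end{enumerate}
If $\Sigma=\infty$, then $\mathcal E$ has purely singular continuous spectrum. If $\Sigma<\infty$, it has an orthonormal basis of eigenfunctions with moduli $|F(\cdot-j)|$ and eigenvalues $-e^{i(2\theta+(2j-1)\Phi)}$, $j\in\Z$. Anderson localization holds if and only if $\beta<\gamma$.
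\end{corollary}

\begin{proof}
We use the correspondence between squares of walks and band matrices, as in \cite{CW}. Identify each of $\HH_e$ and $\HH_o$ with $\ell_2(\Z)$ by $\delta_x\otimes e_-\mapsto\delta_x$ and $\delta_x\otimes e_+\mapsto\delta_{x+1}$. Then $W:\HH_e\to\HH_o$ is the sum of the odd blocks in (a), and $W:\HH_o\to\HH_e$ is the sum of the even blocks. Hence the matrix in (a) is $W^2|_{\HH_e}$.

For (b) take $b=-\lambda$ and substitute $\psi_\pm(x)=e^{i\chi_\pm(x)}\tilde\psi_\pm(x)$ with $\chi_\pm(x)=\pm(\Phi x(x\pm1)/2+\theta x)$. This turns the blocks in (a) into the CMV blocks in (b).

It remains to apply Theorem \ref{thm:main}. The even parts of the eigenfunctions for $z_{j,+}$ and $z_{j,-}$ are proportional, since $(-1)^Q$ anticommutes with $W$. After normalization they give one eigenfunction of $\mathcal E$ for each $j$, with modulus $|F(\cdot-j)|$.
\end{proof}

\section{Reduction to a weighted rotation}\label{sec:reduction}

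The offset only multiplies $W$ by a phase, so we set $\theta=0$ from now on. The substitution $\psi_+(x)=e^{i\xi x}\tilde\psi_+(x)$, $\psi_-(x)=e^{i(\xi x+\zeta)}\tilde\psi_-(x)$ replaces $(a,b)$ by $(ae^{-i\xi},be^{i(\xi+\zeta)})$. We may thus assume $a,b>0$, so that
\begin{equation}\label{eq:step}
\begin{aligned}
(W\psi)_+(x)&=e^{i\Phi x}\big(a\psi_+(x-1)+b\psi_-(x+1)\big),\\
(W\psi)_-(x)&=e^{i\Phi x}\big(-b\psi_+(x-1)+a\psi_-(x+1)\big).
\end{aligned}
\end{equation}
The letter $K$ denotes positive constants, whose values may change from line to line. In this section $\Phi$ is any real number.

\subsection{The walk along a light ray}

Let $(Tf)(x)=f(x-1)$ on $\ell_2(\Z)$, and define the unitary operator
\begin{equation}\label{eq:V}
V=-e^{i\Phi(2Q-1)}(1-aT^*)(1-aT)^{-1}.
\end{equation}
The left-moving amplitudes on the line $t=x$ define a sequence
\begin{equation}\label{eq:J}
(J\psi)(x)=e^{-i\Phi(x-1)(x-2)/2}\,(W^x\psi)_-(x),\qquad x\in\Z .
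\end{equation}

\begin{theorem}\label{thm:red}
The map $J$ vanishes on $\HH_o$, is unitary from $\HH_e$ onto $\ell_2(\Z)$, and satisfies $JW^2=VJ$. Consequently $\UU\psi=(J\psi,JW\psi)$ defines a unitary map from $\HH$ onto $\ell_2(\Z)\oplus\ell_2(\Z)$, and
\begin{equation}\label{eq:equivalence}
\UU W\UU^*=\begin{pmatrix}0&1\\V&0\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
We have $(J\psi)(x)=\langle\eta_x,\psi\rangle$, where $\eta_x$ equals $W^{-x}(\delta_x\otimes e_-)$ up to a phase. Each step changes the position by one. Hence $\eta_x$ is supported on even sites $y$ with $|y|\le2|x|$.

The $\eta_x$ are orthonormal. Indeed, for $x>y$ we have
\[
|\langle\eta_x,\eta_y\rangle|=|\langle\delta_x\otimes e_-,W^{x-y}\delta_y\otimes e_-\rangle|=0,
\]
because the first step takes $\delta_y\otimes e_-$ to the site $y-1$, and the remaining $x-y-1$ steps cannot reach $x$. Thus $J$ maps $\HH$ into $\ell_2(\Z)$, satisfies $JJ^*=1$, and vanishes on $\HH_o$.

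For $\psi\in\HH$ and $s\in\Z$ put
\[
f_s=JW^s\psi,\qquad g_s(x)=e^{-i\Phi x(x+1)/2}(W^{x+s}\psi)_+(x).
\]
Both sequences are bounded. They describe the state on the line $t=x+s$. The two amplitudes that enter the site $x$ in the step ending at time $x+s$ are
\[
(W^{x+s-1}\psi)_+(x-1)=e^{i\Phi x(x-1)/2}g_s(x-1),\qquad
(W^{x+s-1}\psi)_-(x+1)=e^{i\Phi x(x-1)/2}f_{s-2}(x+1).
\]
Since $x(x+1)/2-(x-1)(x-2)/2=2x-1$, the equations \eqref{eq:step} become
\[
g_s=aTg_s+bT^*f_{s-2},\qquad f_s=e^{i\Phi(2Q-1)}\big(-bTg_s+aT^*f_{s-2}\big).
\]
The field has disappeared from the first equation. As $a<1$, its only bounded solution is
\[
g_s=b(1-aT)^{-1}T^*f_{s-2}.
\]
We insert this into the second equation and use $a(1-aT)-b^2T=a-T$. This gives
\[
f_s=e^{i\Phi(2Q-1)}(a-T)(1-aT)^{-1}T^*f_{s-2}=Vf_{s-2},
\]
which proves $JW^2=VJ$.

For even $y$, the choice $s=-y$ recovers the initial state:
\begin{equation}\label{eq:inverse}
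\begin{aligned}
\psi_-(y)&=e^{i\Phi(y-1)(y-2)/2}\,\big(V^{-y/2}J\psi\big)(y),\\
\psi_+(y)&=e^{i\Phi y(y+1)/2}\,\big(b(1-aT)^{-1}T^*V^{-y/2-1}J\psi\big)(y).
\end{aligned}
\end{equation}
Hence $J$ is injective on $\HH_e$, and together with $JJ^*=1$ this shows that it is unitary there. Since $W\HH_o=\HH_e$, the map $\UU$ is unitary as well. Finally, $\UU W\psi=(JW\psi,VJ\psi)$, which is \eqref{eq:equivalence}.
\end{proof}

For the study of propagation we need to know that $\UU$ changes distances from the origin by at most a constant factor.

\begin{lemma}\label{lem:local}
If $\psi$ is finitely supported, both components of $\UU\psi$ decay exponentially. Moreover,
\[
\Vert\psi\Vert^2+\Vert Q\psi\Vert^2\asymp\Vert\psi\Vert^2+\Vert QJ\psi\Vert^2+\Vert QJW\psi\Vert^2,
\]
with constants depending only on $a$.
\end{lemma}

\begin{proof}
One step of the walk changes $\Vert Q\psi\Vert$ by at most $\Vert\psi\Vert$. It is therefore enough to treat $\psi\in\HH_e$, for which $JW\psi=0$. For real $N\ge0$ let $P_N$ project onto the sites $|x|\le N$, and note that
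$\Vert Q\psi\Vert^2=\int_0^\infty2N\Vert(1-P_N)\psi\Vert^2dN$.

The supports of the $\eta_x$ give $\Vert P_NJ\psi\Vert\le\Vert P_{2N}\psi\Vert$. Equivalently, $\Vert(1-P_{2N})\psi\Vert\le\Vert(1-P_N)J\psi\Vert$. Integration yields $\Vert Q\psi\Vert\le2\Vert QJ\psi\Vert$.

For the converse, \eqref{eq:inverse} shows that for even $y$, up to phases,
\[
J(\delta_y\otimes e_-)=V^{y/2}\delta_y,\qquad J(\delta_y\otimes e_+)=bV^{y/2+1}T(1-aT^*)^{-1}\delta_y .
\]
With respect to the norm $\Vert e^{\gamma|Q|/2}f\Vert$, the operators $T$ and $T^*$ are bounded by $e^{\gamma/2}<1/a$. Thus $V$, $V^{-1}$ and $T(1-aT^*)^{-1}$ are bounded in this norm, and
\[
\Vert e^{\gamma|Q|/2}JP_N\Vert\le K^{N+1}.
\]
This proves the exponential decay. For a large enough constant $M$ it also gives $\Vert(1-P_{MN})JP_N\Vert\le Ke^{-N}$, and hence
\[
\Vert(1-P_{MN})J\psi\Vert\le\Vert(1-P_N)\psi\Vert+Ke^{-N}\Vert\psi\Vert .
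\]
Squaring and integrating, we get $\Vert QJ\psi\Vert^2\le K(\Vert\psi\Vert^2+\Vert Q\psi\Vert^2)$.
\end{proof}

\subsection{Fourier representation}

Let $\hat f(k)=\sum_xf(x)e^{ikx}$. Integrals and $L^p$ norms in $k$ refer to the measure $dk/(2\pi)$ on the circle. Under this transform $Q$ becomes $-i\,d/dk$ and $T$ becomes multiplication by $e^{ik}$. Since
\[
\frac{1-ae^{-ik}}{1-ae^{ik}}=e^{i\varphi(k)},\qquad\varphi(k)=2\sum_{m\ge1}\frac{a^m}m\sin mk,
\]
the operator $V$ becomes $-e^{-i\Phi}R$, where
\begin{equation}\label{eq:R}
(RG)(k)=e^{i\varphi(k+2\Phi)}G(k+2\Phi).
\end{equation}
By Theorem \ref{thm:red}, $W^2$ is unitarily equivalent to $-e^{-i\Phi}(R\oplus R)$. In particular, $W$ has an eigenvalue, or an absolutely continuous part, if and only if $R$ does.

For $n\ge0$ we have $(R^nG)(k)=e^{i\varphi_n(k)}G(k+2n\Phi)$ with $\varphi_n(k)=\sum_{j=1}^n\varphi(k+2j\Phi)$. If $\omega$ is irrational, summing the geometric series gives
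\begin{equation}\label{eq:phin}
\varphi_n(k)=2\sum_{m\ge1}\frac{a^m}m\,D_m(n)\sin\big(m(k+(n+1)\Phi)\big).
\end{equation}
We refer to the $m$th term of such a series as the mode $m$. We will often use the bound $|D_m(n)|\le n$.

\begin{remark}
If $\omega=p/q$ in lowest terms, $R^q$ is multiplication by $(1-a^qe^{-iqk})/(1-a^qe^{iqk})$. The values of this function fill an arc of length $4\arcsin a^q$. This agrees with the measure of the spectrum found for rational fields in \cite{ACS}.
\end{remark}

\section{The absence of absolutely continuous spectrum}\label{sec:ac}

The result of this section is due to Cedzich and Werner \cite{CW}. We derive it from a Denjoy--Koksma type estimate that is needed again later. Put
\[
\Delta_l=2\sum_{m\ge1}\frac{a^m}m|D_m(q_l)|,\qquad\text{so that}\quad\Vert\varphi_{q_l}\Vert_\infty\le\Delta_l .
\]

\begin{lemma}\label{lem:rigid}
For $l\ge2$ and all $m$ we have $|D_m(q_l)|\le m$. Moreover, $\Delta_l\to0$ and $\Delta_l\le K(q_l/q_{l+1}+a^{q_l})$.
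\end{lemma}

\begin{proof}
For $m\ge q_l$ we have $|D_m(q_l)|\le q_l\le m$. For $m<q_l$, \eqref{eq:cf} gives
\[
|D_m(q_l)|\le m\,\frac{|\sin q_l\Phi|}{|\sin m\Phi|}\le m\,\frac{|\sin q_l\Phi|}{|\sin q_{l-1}\Phi|}\le m\min\{1,\pi q_l/q_{l+1}\}.
\]
This proves the two bounds. For fixed $m$ we have $D_m(q_l)\to0$, so $\Delta_l\to0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:ac}
The absolutely continuous spectrum of $W$ is empty.
\end{proposition}

\begin{proof}
Since $\Delta_l\to0$ and $2q_l\Phi\to0$ modulo $2\pi$, the operators $R^{q_l}$ converge strongly to the identity. If $G$ has an absolutely continuous spectral measure, the Riemann--Lebesgue lemma gives $\Vert G\Vert_2^2=\lim_l\langle G,R^{q_l}G\rangle=0$.
\end{proof}

\section{Proof of the spectral transition}\label{sec:transition}

The eigenvalue problem for $R$ is tied to the equation
\begin{equation}\label{eq:cohom}
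h(k)-h(k+2\Phi)=\varphi(k+2\Phi).
\end{equation}
It is solved mode by mode by the formal series $h(k)=H(k+\Phi)$, with $H$ as in \eqref{eq:F}, because
\[
\cos m(k+\Phi)-\cos m(k+3\Phi)=2\sin(m\Phi)\sin m(k+2\Phi).
\]
The series is in $L^2$ exactly when $\Sigma<\infty$. The main task is to show that otherwise $R$ has no eigenfunction at all.

\subsection{Resonant modes}\label{sec:resonant}

Let $\MM=\{m\ge1:\dz{m\omega}<1/(2m)\}$. For $m\notin\MM$ we have $|\sin m\Phi|\ge1/m$. For $m\in\MM$, let $p$ be the integer nearest to $m\omega$, and let $q$ be the denominator of $p/m$ in lowest terms. Then
\begin{equation}\label{eq:res}
m=jq,\qquad\dz{m\omega}=j\dz{q\omega},\qquad q\in\MM,
\end{equation}
and by Legendre's theorem $q$ is one of the $q_l$. From \eqref{eq:sin} and $|\sin jqn\Phi|\le j|\sin qn\Phi|$ we obtain
\begin{equation}\label{eq:harm}
|\sin m\Phi|\ge\frac{2j}\pi|\sin q\Phi|,\qquad|D_m(n)|\le\frac\pi2|D_q(n)| .
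\end{equation}
In both series on the left-hand sides of \eqref{eq:equiv}, the terms with $m\notin\MM$ therefore have a finite sum, and the term $m=jq\in\MM$ is at most $Ka^{2(j-1)}$ times the term $q$. Since $|\sin q_l\Phi|\asymp1/q_{l+1}$, this proves \eqref{eq:equiv}.

Let $u_n$ be the sum of the modes $m\in\MM$ in \eqref{eq:phin}, and let $h_0$ be the sum of the modes $m\notin\MM$ of $h$. The function $h_0$ is real and smooth, and
\begin{equation}\label{eq:split}
\varphi_n(k)=u_n(k)+h_0(k)-h_0(k+2n\Phi),\qquad u_{n+n'}(k)=u_n(k)+u_{n'}(k+2n\Phi).
\end{equation}

\begin{lemma}\label{lem:L4}
There is a constant $K$ such that $\Vert u_n\Vert_4\le K\Vert u_n\Vert_2$ and $\Vert u_n'\Vert_4\le K\Vert u_n'\Vert_2$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We recall the classical bound for lacunary series. If $m_{i+1}\ge2m_i>0$, the sum $m_i+m_{i'}$ determines the unordered pair $\{i,i'\}$. Hence $P=\sum_ic_ie^{im_ik}$ satisfies $\Vert P\Vert_4^4=\Vert P^2\Vert_2^2\le2\Vert P\Vert_2^4$, and its real part satisfies $\Vert\operatorname{Re}P\Vert_4\le2^{3/4}\Vert\operatorname{Re}P\Vert_2$.

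Write $u_n=\sum_{j\ge1}u_{n,j}$, where $u_{n,j}$ collects the modes with a given $j$ in \eqref{eq:res}. Its frequencies lie in the two sequences $(jq_{2l})_l$ and $(jq_{2l+1})_l$, each of which has ratios at least $2$. Thus $\Vert u_{n,j}\Vert_4\le K\Vert u_{n,j}\Vert_2$ with an absolute constant. By \eqref{eq:harm}, the amplitude of the mode $jq$ is at most $\frac\pi2a^{j-1}$ times that of the mode $q$, which also occurs in $u_n$. Hence $\Vert u_{n,j}\Vert_2\le\frac\pi2a^{j-1}\Vert u_n\Vert_2$, and we can sum over $j$. The same comparison of amplitudes holds for $u_n'$, so the proof applies to it unchanged.
\end{proof}

\subsection{Excluding eigenvalues}

\begin{proposition}\label{prop:nec}
If $R$ has an eigenvalue, then $\Sigma<\infty$.
\end{proposition}

\begin{proof}
Let $RG=\lambda G$ with $G\ne0$. The function $|G|$ is invariant under an irrational rotation, so we may assume $|G|=1$ almost everywhere. With $G_0=Ge^{-ih_0}$, equation \eqref{eq:split} gives
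\[
e^{iu_n(k)}=\lambda^nG_0(k)\overline{G_0(k+2n\Phi)} .
\]
Translations are continuous in $L^2$. Therefore
\begin{equation}\label{eq:toone}
\Big|\int e^{iu_n}\Big|\to1\qquad\text{as}\quad\dz{n\omega}\to0 .
\end{equation}

We first show that this excludes a range of values for $\sigma=\Vert u_n\Vert_2$. Since $\int u_n=0$, Taylor's formula and Lemma \ref{lem:L4} give
\[
\Big|\int e^{iu_n}\Big|\le\Big|1-\frac{\sigma^2}2\Big|+\frac16\Vert u_n\Vert_3^3\le\Big|1-\frac{\sigma^2}2\Big|+K\sigma^3 .
\]
Fix $\sigma_0>0$ such that the right-hand side is at most $1-\sigma^2/4$ for $\sigma\le2\sigma_0$. By \eqref{eq:toone} there is $\delta>0$ with
\begin{equation}\label{eq:gap}
\dz{n\omega}<\delta\quad\Longrightarrow\quad\Vert u_n\Vert_2\notin[\sigma_0,2\sigma_0].
\end{equation}

Next we construct a sequence of times along which the norm cannot jump across this interval. By Lemma \ref{lem:rigid} we can fix $l\ge2$ with $\dz{q_l\omega}<\delta$ and $\Delta_l,\Delta_{l+1}<\sigma_0$. Start from $n_0=0$ and $y_0=0$. Given $n_i$ and $y_i$, choose $l'\in\{l,l+1\}$ with $y_i(q_{l'}\omega-p_{l'})\le0$. This is possible because the signs alternate. Set
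\[
n_{i+1}=n_i+q_{l'},\qquad y_{i+1}=y_i+q_{l'}\omega-p_{l'} .
\]
Then $n_i\omega-y_i\in\Z$ and $|y_i|\le\dz{q_l\omega}<\delta$ for all $i$. If $\Vert u_{n_i}\Vert_2<\sigma_0$, the second identity in \eqref{eq:split} gives
\[
\Vert u_{n_{i+1}}\Vert_2\le\Vert u_{n_i}\Vert_2+\Delta_{l'}<2\sigma_0,
\]
and \eqref{eq:gap} improves this to $\Vert u_{n_{i+1}}\Vert_2<\sigma_0$. As $u_0=0$, the bound holds for all $i$. The gaps between the $n_i$ are bounded, so one more use of \eqref{eq:split} shows that
\[
\Vert u_n\Vert_2^2=2\sum_{m\in\MM}\frac{a^{2m}\sin^2mn\Phi}{m^2\sin^2m\Phi}
\]
is bounded in $n\ge0$. For each $m$, the Ces\`aro mean of $\sin^2mn\Phi$ over $n$ tends to $1/2$. By Fatou's lemma, the terms of $\Sigma$ with $m\in\MM$ have a finite sum. The remaining terms are bounded by $a^{2m}$.
\end{proof}

Propositions \ref{prop:ac} and \ref{prop:nec} prove Theorem \ref{thm:main}(i).

\subsection{Eigenfunctions and their decay}\label{sec:eigen}

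\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $\Sigma<\infty$, then $h$ is a real $L^2$ function and \eqref{eq:cohom} holds almost everywhere. The functions $G_j(k)=e^{ih(k)+ijk}$, $j\in\Z$, form an orthonormal basis, and $RG_j=e^{2ij\Phi}G_j$. Their inverse Fourier transforms
\[
\phi_j(x)=e^{i\Phi(x-j)}F(x-j)
\]
satisfy $V\phi_j=-e^{i(2j-1)\Phi}\phi_j=z_{j,\pm}^2\phi_j$. By \eqref{eq:equivalence}, the vectors
\[
\psi=2^{-1/2}\,\UU^*(\phi_j,z\phi_j),\qquad z=z_{j,\pm},
\]
form an orthonormal basis of $\HH$ with $W\psi=z\psi$. The eigenvalues are distinct because $\omega$ is irrational.

Inserting $W^x\psi=z^x\psi$ into \eqref{eq:J}, we find for all $x\in\Z$
\[
\psi_-(x)=2^{-1/2}z^{-x}e^{i\Phi(x-1)(x-2)/2}\phi_j(x).
\]
The second line of \eqref{eq:step} then determines $\psi_+$. To find its modulus, note that unitarity of the coin gives
\[
|\psi_+(x)|^2+|\psi_-(x)|^2=|\psi_+(x-1)|^2+|\psi_-(x+1)|^2 .
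\]
Thus $|\psi_+(x-1)|^2-|\psi_-(x)|^2$ does not depend on $x$. It is summable, so it vanishes.

It remains to prove \eqref{eq:rate}. Denote its left-hand side by $-\rho_*$, so that $\rho_*\ge0$. Since $\Sigma<\infty$, we have $\beta\le\gamma$. If $\beta<\gamma$, then $H$, and with it $e^{iH}$, is holomorphic for $|\operatorname{Im}k|<\gamma-\beta$. Hence $\rho_*\ge\gamma-\beta$ in all cases.

For the opposite inequality we may assume $\rho_*>0$. Then $e^{ih}$ agrees almost everywhere with a periodic function $G$ that is holomorphic for $|\operatorname{Im}k|<\rho_*$. The identity $G(k)\overline{G(\bar k)}=1$ extends from the real axis to this strip, so $G$ has no zeros there. We can therefore write $G(k)=e^{i(wk+\tilde h(k))}$ with $w\in\Z$ and $\tilde h$ periodic and holomorphic in the strip. By $RG=G$ and continuity, the function
\[
\tilde h(k)-\tilde h(k+2\Phi)-\varphi(k+2\Phi)
\]
is constant on the real axis. Comparison with \eqref{eq:cohom} shows that $\tilde h$ and $h$ have the same Fourier coefficients at all nonzero frequencies. Cauchy's estimates now give
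\[
\beta-\gamma=\limsup_{m\to\infty}\frac1m\log\frac{a^m}{m|\sin m\Phi|}\le-\rho_* .
\]
This proves \eqref{eq:rate}. The last sentence of the theorem follows from (i) and (ii), because $\beta<\gamma$ implies $\Sigma<\infty$.
\end{proof}

\section{Propagation and spectral dimensions}\label{sec:dyn}

We begin with two estimates that are used in both remaining proofs. If $d<s<1$, then $(1-s)\beta<\gamma$ and $|D_m(n)|\le n^s|\sin m\Phi|^{s-1}$. For $s\ge1$ we simply use $|D_m(n)|\le n$. Hence for every $s>d$ and $n\ge1$
\begin{equation}\label{eq:upper}
\Vert\varphi_n'\Vert_2^2=2\sum_{m\ge1}a^{2m}D_m(n)^2\le K_sn^{2s}.
\end{equation}
If $\beta>\gamma$, choose a subsequence of indices $l$ with $(\log q_{l+1})/q_l\to\beta$. Along it we abbreviate $q=q_l$ and $N=\lfloor1/(2\dz{q\omega})\rfloor$, so that $N\asymp q_{l+1}$. By \eqref{eq:sin},
\begin{equation}\label{eq:lower}
|D_q(n)|\ge\frac{2n}\pi\quad(1\le n\le N),\qquad a^qN=N^{d+o(1)},\qquad q\le K\log N .
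\end{equation}

\subsection{The spreading of the walker}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
(i) One step changes $\Vert QW^t\psi\Vert$ by at most $\Vert\psi\Vert$, so it suffices to consider $t=2n$. We have $\UU W^{2n}\psi=(V^nJ\psi,V^nJW\psi)$. By Lemma \ref{lem:local}, we only need to show that
\[
1+\Vert QV^nf\Vert\asymp1+\Vert\varphi_n'\Vert_2
\]
for every exponentially decaying $f\ne0$. Differentiating $R^n\hat f$ and using \eqref{eq:split}, we get
\[
\Vert QV^nf\Vert=\Vert u_n'\,\hat f(\cdot+2n\Phi)\Vert_2+O(1),\qquad\Vert\varphi_n'\Vert_2=\Vert u_n'\Vert_2+O(1),
\]
uniformly in $n$. The upper bound follows because $\hat f$ is bounded.

For the lower bound let $E=\{k:|\hat f(k+2n\Phi)|<\varepsilon\}$. Its measure $|E|$ does not depend on $n$, and it tends to zero with $\varepsilon$ because $\hat f$ is real analytic and nonzero. By Lemma \ref{lem:L4} we can fix $\varepsilon>0$ such that for all $n$
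\[
\int_E|u_n'|^2\le|E|^{1/2}\Vert u_n'\Vert_4^2\le\tfrac12\Vert u_n'\Vert_2^2 .
\]
Then $\Vert u_n'\hat f(\cdot+2n\Phi)\Vert_2^2\ge\frac12\varepsilon^2\Vert u_n'\Vert_2^2$, and \eqref{eq:msd} is proved.

The criterion for boundedness is sufficient because $\sin^2mn\Phi\le1$. Its necessity follows by averaging over $n$ and applying Fatou's lemma. Along $t=2q_l$ the right-hand side of \eqref{eq:msd} is bounded, by Lemma \ref{lem:rigid}. The exponent is at most $d$ by \eqref{eq:upper}. If $d>0$, it is at least $d$ by \eqref{eq:lower}, as one sees by keeping only the term $m=q$ at time $t=2N$.

(ii) Choose $\rho<\rho'<\gamma-\beta$. Expanding in the eigenbasis of Theorem \ref{thm:main}, we bound the left-hand side of \eqref{eq:udl} by
\[
K\sum_{j\in\Z}e^{-\rho'|x-j|-\rho'|y-j|}\le Ke^{-\rho|x-y|}.
\]
Conversely, assume that \eqref{eq:udl} holds for some $\rho>0$. Then the mean square displacement is bounded, so $\Sigma<\infty$ by (i). For an eigenvalue $z$, the time averages of $z^{-t}W^t$ converge strongly to the projection onto its eigenfunction $\psi$. Therefore $|\psi_-(x)\psi_-(y)|\le Ke^{-\rho|x-y|}$, and \eqref{eq:rate} gives $\rho\le\gamma-\beta$.
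\end{proof}

\subsection{Dimensions of the spectral measures}

Let $\mathbf e_j(k)=e^{ijk}$, and let $\mu$ be the spectral measure of $R$ for $\mathbf e_0$. Its moments are
\[
\hat\mu(n)=\int z^n\,d\mu(z)=\int e^{i\varphi_n},\qquad n\ge0 .
\]

\begin{lemma}\label{lem:vdc}
Let $\beta>\gamma$. For all sufficiently large $q$ in the subsequence of \eqref{eq:lower},
\[
|\hat\mu(n)|^2\le\frac{Kq}{na^q},\qquad1\le n\le N .
\]
\end{lemma}

\begin{proof}
Separate the mode $q$ in \eqref{eq:phin} and write
\[
\varphi_n(k)=A\sin(qk+\vartheta)+v(k),\qquad A=\frac{2a^q|D_q(n)|}q\ge\frac{na^q}q .
\]
For $m<2q$ with $m\ne q$ we have $\dz{m\omega}\ge1/q-m/(qq_{l+1})\ge1/(2q)$ once $q_{l+1}\ge4q$. Hence $|D_m(n)|\le q$ for these $m$. For $m\ge2q$ we use $|D_m(n)|\le n$. This gives
\[
\Vert v'\Vert_\infty+\Vert v''\Vert_\infty\le K(q+nqa^{2q})\le K(q+Aq^2a^q).
\]
There is thus a constant $A_0\ge1$ such that, for large $q$ and $A\ge A_0$, the left-hand side is at most $Aq/10$.

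Assume $A\ge A_0$. Cut the circle into $4q$ arcs of length $\pi/(2q)$, on each of which either $|\sin(qk+\vartheta)|\ge2^{-1/2}$ or $|\cos(qk+\vartheta)|\ge2^{-1/2}$. On an arc of the first kind, $|\varphi_n''|\ge Aq^2/2$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that $|\int_Ie^{ig}|\le K\lambda^{-1/2}$ whenever $g$ is real and smooth with $|g''|\ge\lambda$ on the interval $I$. Such an arc therefore contributes at most $K/(qA^{1/2})$. On an arc of the second kind, $|\varphi_n'|\ge Aq/2$ and $|\varphi_n''|\le2Aq^2$, and one integration by parts bounds the contribution by $K/(qA)$. Summing over the arcs gives $|\hat\mu(n)|^2\le K/A$. For $A<A_0$ this bound follows from $|\hat\mu(n)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $\Sigma<\infty$, the measures are pure point and $d=0$, so there is nothing to prove. Assume $\Sigma=\infty$. Then $\beta\ge\gamma>0$ and the measures have no atoms.

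\emph{Reduction to $\mu$.} If $\nu\ll\nu'$ are finite measures, the ratio $\nu(B(z,r))/\nu'(B(z,r))$ has a finite positive limit for $\nu$-almost every $z$, by the differentiation theorem for measures. Property \eqref{eq:dim} therefore passes to absolutely continuous measures and to countable sums of mutually singular measures. Since $R(\mathbf e_jG)=e^{2ij\Phi}\mathbf e_jRG$, the spectral measure of $\mathbf e_j$ is a rotation of $\mu$. The $\mathbf e_j$ form a basis. Hence every spectral measure of $R$, and of $W^2$, is a countable sum of mutually singular pieces, each absolutely continuous with respect to a rotation of $\mu$. Finally, the restriction of $\mu_\psi$ to an open half circle is carried to a spectral measure of $W^2$ by the injective and locally bi-Lipschitz map $z\mapsto z^2$. It is thus enough to prove \eqref{eq:dim} for $\mu$.

\emph{The lower limit is zero.} Since $\beta>0$, Lemma \ref{lem:rigid} gives $c>0$ such that $\Delta_l\le e^{-2cq_l}$ for infinitely many $l$. For these $l$,
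\[
\int|z^{q_l}-1|^2d\mu=\Vert e^{i\varphi_{q_l}}-1\Vert_2^2\le e^{-4cq_l}.
\]
The set $\{|z^{q_l}-1|<e^{-cq_l}\}$ consists of $q_l$ arcs of length at most $Ke^{-cq_l}$, and its complement has mass at most $e^{-2cq_l}$. Those arcs whose mass is below $q_l^{-3}$ have total mass at most $q_l^{-2}$. By the Borel--Cantelli lemma, $\mu$-almost every $z$ satisfies $\mu(B(z,Ke^{-cq_l}))\ge q_l^{-3}$ for infinitely many $l$. This proves the first equality in \eqref{eq:dim}.

For the other two steps we use the Fej\'er kernel $\mathcal F_L(e^{i\vartheta})=\sum_{|n|<L}(1-|n|/L)e^{in\vartheta}$. It satisfies $0\le\mathcal F_L\le K\min\{L,1/(L\vartheta^2)\}$ for $|\vartheta|\le\pi$, and $\mathcal F_L\ge L/2$ for $|\vartheta|\le1/L$.

\emph{The upper limit is at least $d$.} We may assume $\beta>\gamma$. By Lemma \ref{lem:vdc} and \eqref{eq:lower}, along our subsequence
\[
\int\mu(B(z,1/N))\,d\mu(z)\le\frac2N\iint\mathcal F_N(z\bar w)\,d\mu(z)d\mu(w)\le\frac2N\sum_{|n|<N}|\hat\mu(n)|^2\le\frac{Kq\log N}{Na^q}=N^{-d+o(1)} .
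\]
For every $\varepsilon>0$, Fatou's lemma then gives $\liminf N^{d-\varepsilon}\mu(B(z,1/N))=0$ for $\mu$-almost every $z$. This is the claim.

\emph{The upper limit is at most $d$.} Here we follow the argument of Guarneri and Schulz-Baldes \cite{GSB}, which rests on an estimate of Strichartz \cite{Strichartz}. Fix $\varepsilon>0$. For an integer $L\ge1$ let
\[
E_L=\{z:\mu(B(z,1/L))\le L^{-d-3\varepsilon}\},\qquad\nu=\mu|_{E_L},\qquad G=\mathbf 1_{E_L}(R)\,\mathbf e_0 .
\]
Every arc of length $1/L$ has $\nu$-mass at most $L^{-d-3\varepsilon}$. Hence $\int\mathcal F_{2L}(z\bar w)\,d\nu(w)\le KL^{1-d-3\varepsilon}$ for all $z$. By the spectral theorem, $\langle\mathbf e_j,R^nG\rangle=\int z^ng\,d\nu$ for a function $g$, depending on $j$, with $\Vert g\Vert_{L^2(\mu)}\le1$. Schur's test gives
\begin{equation}\label{eq:strichartz}
\frac1L\sum_{n=0}^{L-1}|\langle\mathbf e_j,R^nG\rangle|^2\le\frac2L\iint\mathcal F_{2L}(z\bar w)\,g(z)\overline{g(w)}\,d\nu(z)d\nu(w)\le KL^{-d-3\varepsilon}.
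\end{equation}
Let $P$ project onto the span of the $\mathbf e_j$ with $|j|\le L^{d+2\varepsilon}$. For $0\le n<L$, \eqref{eq:upper} gives
\[
\Vert(1-P)R^n\mathbf e_0\Vert_2\le L^{-d-2\varepsilon}\Vert\varphi_n'\Vert_2\le KL^{-\varepsilon},
\]
and therefore
\[
\mu(E_L)=\langle R^nG,R^n\mathbf e_0\rangle\le\Vert PR^nG\Vert_2+KL^{-\varepsilon}.
\]
Averaging over $n$ and applying the Cauchy--Schwarz inequality and \eqref{eq:strichartz}, we obtain $\mu(E_L)\le KL^{-\varepsilon/2}$. This is summable along $L=2^i$. So for $\mu$-almost every $z$ we have $\mu(B(z,2^{-i}))>2^{-i(d+3\varepsilon)}$ for all large $i$. The upper limit in \eqref{eq:dim} is thus at most $d+3\varepsilon$, and $\varepsilon>0$ was arbitrary.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACS} H.~Abdul-Rahman, C.~Cedzich and G.~Stolz, Lieb--Robinson bounds for electric quantum walks, arXiv:2611.20516.

\bibitem{ACSW} H.~Abdul-Rahman, C.~Cedzich, G.~Stolz and A.~H.~Werner, Exponential suppression of transport in electric quantum walks, arXiv:2511.15664.

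\bibitem{AJZ} A.~Avila, S.~Jitomirskaya and Q.~Zhou, Second phase transition line, Math.\ Ann.\ 370 (2018).

\bibitem{AYZ} A.~Avila, J.~You and Q.~Zhou, Sharp phase transitions for the almost Mathieu operator, Duke Math.\ J.\ 166 (2017).

\bibitem{BB} G.~Blatter and D.~A.~Browne, Zener tunneling and localization in small conducting rings, Phys.\ Rev.\ B 37 (1988).

\bibitem{BG} J.~Bourgain and M.~Goldstein, On nonperturbative localization with quasi-periodic potential, Ann.\ of Math.\ 152 (2000).

\bibitem{BHJ} O.~Bourget, J.~S.~Howland and A.~Joye, Spectral analysis of unitary band matrices, Commun.\ Math.\ Phys.\ 234 (2003).

\bibitem{ewalks} C.~Cedzich, T.~Ryb\'ar, A.~H.~Werner, A.~Alberti, M.~Genske and R.~F.~Werner, Propagation of quantum walks in electric fields, Phys.\ Rev.\ Lett.\ 111, 160601 (2013).

\bibitem{CW} C.~Cedzich and A.~H.~Werner, Anderson localization for electric quantum walks and skew-shift CMV matrices, Commun.\ Math.\ Phys.\ 387 (2021), arXiv:1906.11931.

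\bibitem{FP} A.~L.~Figotin and L.~A.~Pastur, An exactly solvable model of a multidimensional incommensurate structure, Commun.\ Math.\ Phys.\ 95 (1984).

\bibitem{Genske} M.~Genske, W.~Alt, A.~Steffen, A.~H.~Werner, R.~F.~Werner, D.~Meschede and A.~Alberti, Electric quantum walks with individual atoms, Phys.\ Rev.\ Lett.\ 110, 190601 (2013).

\bibitem{GFP} D.~R.~Grempel, S.~Fishman and R.~E.~Prange, Localization in an incommensurate potential: an exactly solvable model, Phys.\ Rev.\ Lett.\ 49 (1982).

\bibitem{GSB} I.~Guarneri and H.~Schulz-Baldes, Lower bounds on wave packet propagation by packing dimensions of spectral measures, Math.\ Phys.\ Electron.\ J.\ 5 (1999).

\bibitem{Herman} M.~R.~Herman, $L^2$ regularity of measurable solutions of a finite-difference equation of the circle, Ergodic Theory Dynam.\ Systems 24 (2004).

\bibitem{JL1} S.~Jitomirskaya and W.~Liu, Arithmetic spectral transitions for the Maryland model, Comm.\ Pure Appl.\ Math.\ 70 (2017).

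\bibitem{JL2} S.~Jitomirskaya and W.~Liu, Universal hierarchical structure of quasiperiodic eigenfunctions, Ann.\ of Math.\ 187 (2018).

\bibitem{JLT} S.~Jitomirskaya, W.~Liu and S.~Tcheremchantsev, Lower bounds on concentration through Borel transforms and quantitative singularity of spectral measures near the arithmetic transition, arXiv:2501.12153.

\bibitem{Khinchin} A.~Ya.~Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{Krueger} H.~Kr\"uger, Orthogonal polynomials on the unit circle with Verblunsky coefficients defined by the skew-shift, arXiv:1111.4019.

\bibitem{Simon} B.~Simon, Almost periodic Schr\"odinger operators IV. The Maryland model, Ann.\ Physics 159 (1985).

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Strichartz} R.~S.~Strichartz, Fourier asymptotics of fractal measures, J.\ Funct.\ Anal.\ 89 (1990).

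\bibitem{Yang1} F.~Yang, Localization for magnetic quantum walks, arXiv:2201.05779.

\bibitem{Yang2} F.~Yang, Interval spectrum for electric quantum walk and related skew-shift CMV matrices, Lett.\ Math.\ Phys.\ 115 (2025), arXiv:2408.12724.

\bibitem{Yang3} F.~Yang, Arithmetic spectral transition for the unitary almost Mathieu operator, arXiv:2512.24616.

\end{thebibliography}
\end{document}
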